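\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Quantum Jamming of the Non-Convex Perceptron:\\ Exact Exponents and a Logarithmic Cage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this Letter, we determine the critical behavior of the quantum perceptron with hard walls at negative margin, the non-convex regime whose classical limit lies in the universality class of sphere packings. We analyze the replica-symmetry-broken equations at finite $\hbar$ through exact inequalities, with no semiclassical expansion and no scaling ansatz. At a distance $\epsilon$ from jamming, every stable solution has a cage of size $\epsilon^{2+o(1)}$, so the quantum exponent is exactly $\kappa=2$. For solutions with full replica symmetry breaking we obtain the sharp orders: $\epsilon^2\ln(1/\epsilon)$ for the cage, $\epsilon^{-2}$ for the energy, and $\omega^2+\epsilon^{-2}|\omega|+\epsilon^{-7/2}$ for the inverse propagator. These laws hold at any fixed temperature, and at $T=0$ the spectrum is gapless.
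\end{abstract}

\maketitle

\textit{Introduction.---}A constraint satisfaction problem with continuous variables jams when its set of solutions shrinks to nothing. The spherical perceptron is the simplest mean-field model of this transition \cite{FP,FPSUZ}. At negative margin $\sigma$ it is non-convex, and it jams inside a phase with full replica symmetry breaking (fullRSB). It then has the exponents of high-dimensional spheres \cite{CKPUZ}: at a distance $\epsilon$ from jamming, the cage size vanishes as $\epsilon^{\kappa}$ with $\kappa_{\rm cl}=1.41574\ldots$ This classical theory has recently been placed on firmer ground \cite{PZ,OAI}.

Much less is known about quantum dynamics. Franz \textit{et al.}\ \cite{FMPS} treated soft constraints semiclassically. Artiaco, Balducci, Parisi and Scardicchio \cite{ABPS} solved the replica-symmetric (RS) equations for hard walls numerically at $\sigma=0$. They estimated $\kappa=2.0\pm0.1$ independently of temperature, found a gap, and suggested that a self-energy linear in frequency is universal near jamming. They left the case $\sigma<0$ open. Later work addressed the glass transition of quantum hard spheres \cite{Winer} and other quantum glassy landscapes \cite{Urbani,Maimbourg} but, to our knowledge, not this critical point.

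Here we treat $\sigma<0$ analytically. We show that $\kappa=2$, that the power law carries one logarithm, and that the linear self-energy holds over a diverging range of frequencies. Unlike at $\sigma=0$, there is no gap.

\textit{Model.---}A particle moves on the sphere $\boldsymbol X^2=N$ with Hamiltonian $\hat H=\hat{\boldsymbol P}^2/2$. We set $\hbar$ and the mass to one. Hard walls impose
\begin{equation}
\frac{\boldsymbol\xi^j\cdot\boldsymbol X}{\sqrt N}-\sigma>0,\qquad j=1,\dots,\alpha N,
\end{equation}
where the $\xi^j_i$ are independent standard Gaussians and $N\to\infty$. We fix $\alpha>2$, so that the jamming margin $\sigma_c(\alpha)$ is negative, and put $\epsilon=\sigma_c-\sigma$. The quenched free energy per dimension is $f$, and the pressure is $p=\partial f/\partial\sigma$.

\textit{Methods.---}In the replicated action of Refs.~\cite{FMPS,ABPS} we insert $Q_{ab}(t,t')=G(t-t')\delta_{ab}+q_{ab}$, with $q_{ab}$ a Parisi matrix. Let $\mathcal S$ be the support of the overlap distribution and $q_M=\max\mathcal S$, so that the cage size is $1-q_M$. Let $y(q)$ be $\beta$ times the Parisi function. We write
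\begin{gather}
G(\omega_n)=\int_0^\beta dt\,e^{i\omega_nt}G(t),\qquad \omega_n=2\pi nT,\notag\\
\chi=G(\omega_0),\qquad \Lambda(q)=\chi+\int_q^{q_M}y(q')\,dq'.
\end{gather}
Up to the usual regularization, the free energy is
\begin{align}
-f={}&\frac T2\sum_n\big[\ln G(\omega_n)-(\omega_n^2+\mu)G(\omega_n)\big]\notag\\
&+\frac\mu2(1-q_M)+\frac12\int_0^{q_M}\!\frac{dq}{\Lambda}+\alpha\,\phi(0,-\sigma),
\label{f}
\end{align}
where $\mu$ enforces the spherical constraint and
\begin{gather}
\partial_q\phi=-\tfrac12\big(\phi''+y\,\phi'^2\big),\notag\\
\phi(q_M,h)=T\ln\Prob\big[h+r(t)>0\ \ \forall t\big].
\label{pde}
\end{gather}
Here $r(t)$ is the periodic Gaussian process with covariance $G$, and primes denote $\partial_h$.

A constraint with cavity field $h$ has force $F=\phi'$, mean gap $m=h+\Lambda F$ and reduced stiffness $s=-\Lambda\phi''$. The field follows $dh=yF\,dq+dW$ from $h(0)=-\sigma$, with $W$ a Brownian motion \cite{SD}. Its density is $P(q,h)$, and $\E$ is the average over it. Let $C_h(\omega)$ be the connected correlator of $r$ conditioned on $h+r>0$. Put $s_h(\omega)=1-C_h(\omega)/G(\omega)$ and $s_0=s_h(0)=s(q_M,h)$. The self-consistency equations are
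\begin{gather}
(\omega_n^2+\mu)G(\omega_n)+\alpha\,\E s_h(\omega_n)=1,\label{dyson}\\
1-q_M=T\sum_nG(\omega_n),\label{sph}\\
\alpha\,\E F^2=\int_0^q\frac{dq'}{\Lambda(q')^2}\qquad(q\in\mathcal S).\label{stat}
\end{gather}
As for any equilibrium correlator, we require $G(\omega)=\int D(d\nu)/(\omega^2+\nu^2)$ with $D$ a probability measure.

We call a solution \emph{stable} if it obeys the replicon condition $\alpha\E s_0^2\le1$, whatever its pattern of symmetry breaking. We call it \emph{fullRSB} if $\mathcal S$ contains an interval $[q_0,q_M]$ whose length stays bounded below as $p\to\infty$. This is the form of the classical solution near jamming, and it allows gaps in $\mathcal S$ below $q_0$ \cite{FPSUZ,AMZ}. Differentiating Eq.~\eqref{stat} then gives marginality,
\begin{equation}
\alpha\,\E s^2=1\qquad(q_0\le q\le q_M).\label{marg}
\end{equation}
Our results are statements about such solutions. We do not prove the replica formula itself, nor that its solution is fullRSB.

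\textit{Results.---}Let $p$ be large and $0<T\le p^{1/2}$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of $p$ and $T$, so the limit $T\to0$ is covered. Complete derivations are in the Supplementary Material.

First, every stable solution satisfies
\begin{equation}
p^{-2/3}\lesssim1-q_M\lesssim p^{-2/3}\ln^2p,\label{R1}
\end{equation}
and $p=\epsilon^{-3+o(1)}$ at fixed $T$. Hence $\kappa=2$. The same bounds show that the RS solution is unstable at large $p$.

Second, every fullRSB solution satisfies, at all Matsubara frequencies,
\begin{equation}
G(\omega)^{-1}\asymp\omega^2+p^{2/3}|\omega|+p^{7/6}.\label{R2}
\end{equation}
Its cage size is $1-q_M\asymp p^{-2/3}\ln p$, and its internal energy is $u\asymp p^{2/3}$. At any fixed temperature this gives $p\asymp\epsilon^{-3}$ and
\begin{equation}
1-q_M\asymp\epsilon^2\ln\frac1\epsilon,\qquad u\asymp\epsilon^{-2},\qquad\chi\asymp\epsilon^{7/2}.\label{R3}
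\end{equation}
The product $u(1-q_M)$ diverges, so the cage is parametrically larger than the uncertainty principle requires. The excess comes from the frequencies $\epsilon^{-3/2}\ll\omega\ll\epsilon^{-2}$, where $G^{-1}$ is linear.

Both results are controlled by the mean compliance of the contacts,
\begin{equation}
b^2=\alpha\,\E\big[s_0\,C_h(0)\big].\label{b}
\end{equation}
For $\sigma<0$ the multiplier is negative, $\mu\simeq\sigma p$, and it defines a frequency $\omega_*=\sqrt{-\mu}$. Marginality yields
\begin{equation}
G(\omega)\le\frac{b}{|\omega|+\omega_*},\quad\text{with equality at }\omega=0.\label{cusp}
\end{equation}
At $T=0$ a gap would make $\chi-G(\omega)=O(\omega^2)$, which Eq.~\eqref{cusp} forbids. The link between marginality and gaplessness is familiar from quantum spin glasses \cite{CGS,AM}. The right-hand side of Eq.~\eqref{cusp} corresponds to a density of states proportional to $\nu^2/(\nu^2+\omega_*^2)$. This is the low-frequency spectrum of the soft harmonic perceptron \cite{FPUZ,FMPS}, although here there is no Hessian to expand around.

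The main task is to show that $b\asymp p^{-2/3}$. This is what a typical contact gives, since a particle pressed on a wall by a force $p$ has gap $p^{-1/3}$ and compliance $p^{-4/3}$. Classically, however, weak contacts dominate the compliance and produce the anomalous $\kappa_{\rm cl}$ \cite{DLBW}. We show that in the quantum problem the gap of a weak contact grows at most as a power of $\ln(p/F)$. We then derive from Eq.~\eqref{marg} that weak contacts are depleted by some power of $F/p$, in the spirit of Wyart's stability argument \cite{Wyart}. Any positive power suffices, which explains why no irrational exponent appears in Eq.~\eqref{R3}.

\textit{Conclusions.---}We have obtained the quantum jamming laws of the non-convex perceptron from its replica equations. The exponent estimated numerically at $\sigma=0$ in Ref.~\cite{ABPS} is exact along the whole line $\sigma<0$. In the fullRSB phase it is accompanied by a logarithm and by a gapless spectrum.

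We have not computed the amplitudes in Eq.~\eqref{R3}, nor the specific heat. It would also be natural to carry the argument over to quantum hard spheres in infinite dimensions \cite{Winer}.

\begin{thebibliography}{99}
\bibitem{FP} S. Franz and G. Parisi, J. Phys. A \textbf{49}, 145001 (2016).
\bibitem{FPSUZ} S. Franz, G. Parisi, M. Sevelev, P. Urbani, and F. Zamponi, SciPost Phys. \textbf{2}, 019 (2017), arXiv:1702.06919.
\bibitem{CKPUZ} P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani, and F. Zamponi, Nat. Commun. \textbf{5}, 3725 (2014).
\bibitem{PZ} G. Parisi and F. Zamponi, arXiv:2606.03300.
\bibitem{OAI} OpenAI, \textit{Microscopic jamming in the negative spherical perceptron}, preprint (2026), github.com/openai/math.
\bibitem{FMPS} S. Franz, T. Maimbourg, G. Parisi, and A. Scardicchio, PNAS \textbf{116}, 13768 (2019).
\bibitem{ABPS} C. Artiaco, F. Balducci, G. Parisi, and A. Scardicchio, Phys. Rev. A \textbf{103}, L040203 (2021), arXiv:2003.01073.
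\bibitem{Winer} M. Winer, C. L. Baldwin, R. Barney, V. Galitski, and B. Swingle, arXiv:2311.04968.
\bibitem{Urbani} P. Urbani, arXiv:2301.11236.
\bibitem{Maimbourg} T. Maimbourg, arXiv:2403.12740.
\bibitem{SD} H.-J. Sommers and W. Dupont, J. Phys. C \textbf{17}, 5785 (1984).
\bibitem{AMZ} B. L. Annesi, E. M. Malatesta, and F. Zamponi, SciPost Phys. \textbf{18}, 118 (2025).
\bibitem{CGS} L. F. Cugliandolo, D. R. Grempel, and C. A. da Silva Santos, Phys. Rev. B \textbf{64}, 014403 (2001).
\bibitem{AM} A. Andreanov and M. M\"uller, Phys. Rev. Lett. \textbf{109}, 177201 (2012).
\bibitem{FPUZ} S. Franz, G. Parisi, P. Urbani, and F. Zamponi, PNAS \textbf{112}, 14539 (2015).
\bibitem{DLBW} E. DeGiuli, E. Lerner, C. Brito, and M. Wyart, PNAS \textbf{111}, 17054 (2014).
\bibitem{Wyart} M. Wyart, Phys. Rev. Lett. \textbf{109}, 125502 (2012).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
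\bibitem{Sidak} Z. \v{S}id\'ak, J. Am. Stat. Assoc. \textbf{62}, 626 (1967).
\bibitem{CL} A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) \textbf{149}, 374 (1983).
\bibitem{KS} N. V. Krylov and M. V. Safonov, Math. USSR Izv. \textbf{16}, 151 (1981).
\bibitem{Royen} T. Royen, Far East J. Theor. Stat. \textbf{48}, 139 (2014).
\end{thebibliography}

\onecolumngrid
\section*{Supplementary Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Throughout, $L=\ln p$, $x_\pm=\max(\pm x,0)$, and $\Phi$ is the standard normal distribution function. The constants $c,C>0$ may depend on $\alpha$ and on the length of the fullRSB interval.

\subsection{Self-consistency equations and sum rules}

With our ansatz the nonzero Matsubara modes are diagonal in the replica index. The zero mode is the Parisi matrix $q_{ab}+T\chi\delta_{ab}$. Equations (23)--(31) of Ref.~\cite{FPSUZ} therefore apply, with $1-q_M$ replaced by $T\chi$ and with the boundary condition in Eq.~\eqref{pde}. This gives Eq.~\eqref{f}. Define
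\[
\Gamma(q)=\int_0^q\frac{dq'}{\Lambda^2}-\alpha\E F^2 .
\]
One has $\delta f/\delta y(q)=\Gamma(q)/2$, which gives Eq.~\eqref{stat}. Differentiating the Gaussian weight gives
\begin{equation}
\frac{\partial\phi(q_M,h)}{\partial G(\omega_n)}=-\frac{T s_h(\omega_n)}{2G(\omega_n)}+\frac{\delta_{n0}}2F^2,\label{dG}
\end{equation}
and hence Eq.~\eqref{dyson}. The extra terms at $n=0$ cancel because $\Gamma(q_M)=0$.

Along the diffusion of $h$, It\^o's formula and Eq.~\eqref{pde} give
\begin{equation}
dF=-\frac s\Lambda\,dW,\qquad dm=(1-s)\,dW,\qquad ds=-\frac y\Lambda\,s(1-s)\,dq+s'\,dW.\label{ito}
\end{equation}
Thus $F$ and $m$ are nonnegative martingales, and $p=\alpha\E F$ at every $q$. Conditioning a Gaussian measure on a convex set lowers all variances \cite{BL}, so $0\le s_h(\omega)\le1$. The maximum principle extends $0\le s\le1$ to all $q$, as in Ref.~\cite{PZ}. In particular $s$ is a supermartingale, $F$ decreases with $h$, and $m'=1-s\in[0,1]$.

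Let $U=(1-\alpha\E s)/\Lambda-\mu$. Equation \eqref{ito} gives $\partial_q\Gamma=(1-\alpha\E s^2)/\Lambda^2$ and $\partial_qU=y\,\partial_q\Gamma$. Since $\Gamma\,dy=0$ and $U(q_M)=\Gamma(q_M)=0$, we get $U=y\Gamma$. It follows that
\[
\partial_q\,\alpha\E[mF]=-\alpha\E[s(1-s)]/\Lambda=\mu-\partial_q(\Lambda\Gamma).
\]
At $q=0$ one has $\alpha mF=-\sigma p-\Lambda\Gamma$. We obtain two sum rules,
\begin{equation}
\alpha\E s=1-\mu\Lambda(q),\qquad\alpha\E[mF]=\mu q-\sigma p\qquad(q\in\mathcal S).\label{rules}
\end{equation}

\subsection{Bounds for a single constraint}

In this section $q=q_M$. Write $h+r(t)=a+\tilde r(t)$, where the time average $a$ is Gaussian with mean $h$ and variance $T\chi$, and is independent of $\tilde r$. The function $g(a)=T\ln\Prob[a+\tilde r>0]$ is negative and increasing, and it is concave by Pr\'ekopa's theorem \cite{BL}. In the presence of the wall, $a>0$ has weight
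\begin{equation}
\exp\beta\big[g(a)-(a-h)^2/2\chi\big],\qquad\text{with}\quad m=\langle a\rangle,\quad F=\langle g'(a)\rangle.\label{weight}
\end{equation}

We claim that if $G(\omega)\le b/|\omega|$, with $b=\infty$ allowed, then
\begin{equation}
|g(a)|+a\,g'(a)\lesssim a^{-2}\exp\big[-c\,(a^2/b)^{1/3}\big].\label{ball}
\end{equation}
By concavity $ag'(a)\le2|g(a/2)|$, so it suffices to bound $|g|$. For a dyadic subinterval $I\subset[0,\beta]$ of length $l$, let $d_I$ be half the difference between the averages of $\tilde r$ on its two halves. Then $\tilde r(t)=\sum_{I\ni t}\pm d_I$. Since also $G\le\omega^{-2}$,
\[
\mathrm{Var}\,d_I\lesssim T\sum_{n\neq0}G(\omega_n)\min\big(\omega_n^2l^2,\ \omega_n^{-2}l^{-2}\big)\lesssim\min(l,b).
\]
For centered jointly Gaussian variables, $\Prob[\,|d_I|\le a_l\ \forall I\,]\ge\prod_I\Prob[\,|d_I|\le a_l]$ \cite{Sidak}. There are $\beta/l$ intervals of length $l$. Hence, whenever $\sum_la_l<a$,
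\[
|g(a)|\lesssim\sum_l\frac1l\,\psi\Big(\frac{c\,a_l}{\sqrt{\min(l,b)}}\Big),\qquad\psi(x)=e^{-x^2/2}\big[1+(\ln x)_-\big].
\]
The choice $a_l=ca\min(l/a^2,a^2/l)^{1/4}$ gives $|g|\lesssim a^{-2}$. For $a\gg\sqrt b$, index the lengths by $l\asymp2^ib$, fix an integer $k\ge1$, and choose
\[
a_l=C\sqrt{bk}\,2^{i/4}\quad(i<0),\qquad a_l=C\sqrt{bk}\quad(0\le i\le k),\qquad a_l=\sqrt b\,2^{k-i}\quad(i>k).
\]
Then $\sum_la_l\lesssim\sqrt b\,k^{3/2}$ and $|g|\lesssim2^{-k}/b$. Taking $k\asymp(a^2/b)^{1/3}$ proves Eq.~\eqref{ball}.

Both $\phi$ and $g$ are invariant when $h$, $a$ and $\sqrt G$ are rescaled by a common factor. With Eq.~\eqref{dG}, these two invariances give
\begin{equation}
mF=T\sum_ns_h(\omega_n),\qquad T\sum_{n\ne0}s_h(\omega_n)=\langle ag'(a)\rangle\lesssim F^{2/3}.\label{virial}
\end{equation}
The last step uses $a\lesssim g'(a)^{-1/3}$ and Jensen's inequality.

Finally, the spectral form of $G$ means that $r$ is the coordinate of a unit mass coupled linearly to a bath of oscillators \cite{CL}. Add the wall, and let $\mathsf X(\omega)$ be the susceptibility matrix of the particle and the bath. The Lehmann representation and the $f$-sum rule give $\mathsf X(\omega)=\int\mathsf R(d\nu)/(\omega^2+\nu^2)$, with $\mathsf R\ge0$ and $\int\mathsf R=\mathsf 1$, plus a nonnegative static term at $\omega=0$. Hence $C_h(\omega)$, like $G(\omega)$, is nonincreasing in $|\omega|$.

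The function $x/(1+\omega^2x)$ is operator concave and operator monotone. The operator Jensen inequality then gives $\mathsf X(\omega)^{-1}\ge\mathsf X(0)^{-1}+\omega^2$, with equality in the absence of the wall. The wall leaves the law of the bath at given $r$ unchanged. It therefore alters only the $rr$ entry of $\mathsf X^{-1}$, by the amount $\Sigma_h=1/C_h-1/G$. We conclude that
\begin{equation}
\Sigma_h(\omega)\ge\Sigma_h(0)\ge0.\label{sigma}
\end{equation}

\subsection{Exponent $\kappa=2$ for every stable solution}

\textit{The multiplier.} Below $q_m=\min\mathcal S$ the function $\Lambda$ is constant. Equation \eqref{stat} gives $q_m/\Lambda(0)^2=\alpha\E F^2\ge p^2/\alpha$, so $\chi\le\Lambda\le\sqrt\alpha/p$. As $G\le\min(\chi,\omega^{-2})$, Eq.~\eqref{sph} gives $1-q_M\lesssim T\chi+\sqrt\chi\to0$. By Eq.~\eqref{virial}, $\alpha\E[mF]\lesssim p^{2/3}$ at $q_M$. The second sum rule then yields
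\begin{equation}
\mu=\sigma p\,[1+o(1)],\qquad\omega_*\asymp p^{1/2}.
\end{equation}

\textit{Upper bound on $G$.} Use $s_h(\omega)\ge s_0s_h(\omega)$, $C_h(\omega)\le C_h(0)$ and the first sum rule in Eq.~\eqref{dyson}. This gives $(\omega^2+\mu)G\le\mu\chi+b^2/G$. Since $\mu<0$ and $G\le\chi$, it follows that $\omega^2G^2\le b^2$. Stability gives $b^2=\chi\,\alpha\E[s_0-s_0^2]\ge-\mu\chi^2$. Therefore
\begin{equation}
G(\omega)\le b/|\omega|,\qquad\chi\le b/\omega_*,\qquad T\chi\lesssim b.\label{Gup}
\end{equation}

\textit{Lower bound on $b$.} A band $[\omega,2\omega]$ with $\omega\ge2\pi T$ contains at least $\omega/4\pi T$ Matsubara frequencies. By Eq.~\eqref{virial}, one of them, $\omega'$, has $\alpha\E s_h(\omega')\lesssim p^{2/3}/\omega$. This is below $1/8$ for $\omega\ge\Omega$, where $\Omega$ is a large constant times $p^{2/3}$. Equation \eqref{dyson} then gives $G(\omega')\ge7/(8\omega'^2)$. For $\omega=\Omega$, Markov's inequality gives $s_h(\omega')\le1/2$ outside a set $\mathcal B$ of fields with $\alpha\Prob(\mathcal B)\le1/4$. By monotonicity in frequency,
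\begin{equation}
G(\omega)\gtrsim\frac1{\omega^2+\Omega^2},\qquad C_h(\omega)\gtrsim p^{-4/3}\quad(|\omega|\le\Omega,\ h\notin\mathcal B).\label{Clow}
\end{equation}
Since $\alpha\E s_0\ge1$, Eq.~\eqref{b} gives $b\gtrsim p^{-2/3}$.

\textit{Density of fields.} Put $\lambda=p\Lambda\lesssim1$, $x=h/\lambda$ and $v=m/\lambda=x+F/p$. Let $w=\lambda P$ be the density of $x$. As $q$ increases,
\begin{equation}
dx=v\,|d\ln\lambda|+dB,\qquad v\ge0,\qquad\partial_xv=1-s\ge0,\label{fwd}
\end{equation}
where $B$ is a Brownian motion in the clock $\int dq/\lambda^2$. On a clock interval of length $\Delta t$, condition on the bridge of $B$. Because $\partial_xv\ge0$, the final $x$ grows with slope at least one as a function of the endpoint of $B$, which is an independent Gaussian. Hence
\begin{equation}
\text{the transition density of }x\text{ is at most }(2\pi\Delta t)^{-1/2}.\label{ultra}
\end{equation}
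By Eq.~\eqref{stat}, the clock elapsed from $0$ to any $q\in\mathcal S$ is at least $1/\alpha$. Thus $w\lesssim1$ on $\mathcal S$, and in particular $\chi P(q_M,h)\lesssim1/p$.

\textit{Upper bound on $b$.} Work at $q_M$. For $h>0$, concavity gives $F(h)\le2|\phi(h/2)|/h$. Restricting the average over $a$ to $a\ge h/4$ gives
\[
|\phi(h/2)|\le|g(h/4)|+T\big|\ln\Phi\big(h/4\sqrt{T\chi}\big)\big|.
\]
Let $h_*$ be a large constant times $\sqrt b\,L^{3/2}$. By Eqs.~\eqref{ball} and \eqref{Gup}, $F(h_*)\le1$, and so $m(h_*)\le h_*+\chi\le2h_*$. We call a constraint a \emph{contact} if $h(q_M)<h_*$. Since $C_h(0)=\chi m'$ and $s_0=-\chi F'$,
\begin{equation}
\mathcal C\equiv\alpha\E[C_h(0);h<h_*]=\frac\alpha p\int_{h<h_*}w\,dm\lesssim\frac{h_*}p,\qquad
\alpha\E[s_0;h>h_*]\lesssim\frac1p,\qquad b^2\le\mathcal C+\frac{C\chi}p.\label{comp}
\end{equation}
Hence $b^2\lesssim\sqrt b\,L^{3/2}/p$, and altogether
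\begin{equation}
p^{-2/3}\lesssim b\lesssim p^{-2/3}L.\label{brough}
\end{equation}
Inserting $G\le\min(b/\omega_*,b/|\omega|,\omega^{-2})$ in Eq.~\eqref{sph} gives $1-q_M\lesssim bL$. Equation \eqref{Clow} gives $1-q_M\gtrsim1/\Omega$. This proves Eq.~\eqref{R1}.

In an RS solution, $h(q_M)$ is Gaussian with mean $-\sigma$ and variance close to one. Then $p\ge\alpha\E h_-/\chi\gtrsim1/\chi$. This contradicts $\chi\lesssim p^{-7/6}L$, so RS is unstable.

\subsection{Absence of a gap}

From here on the solution is fullRSB. Marginality turns the second bound in Eq.~\eqref{Gup} into the equality $\chi=b/\omega_*$. Put $\Delta=1/G(\omega)-1/\chi\ge0$ and $\Pi_h=s_h/G=(G+1/\Sigma_h)^{-1}$. Equation \eqref{sigma} implies
\[
\Pi_h(\omega)-\Pi_h(0)\ge\Pi_h(\omega)\Pi_h(0)\,[\chi-G(\omega)]=s_0s_h(\omega)\,\Delta .
\]
Equation \eqref{dyson} reads $1/G=\omega^2+\mu+\alpha\E\Pi_h$. Subtracting its value at $\omega=0$ gives $\Delta\,(1-\alpha\E[s_0s_h(\omega)])\ge\omega^2$. By marginality,
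\[
1-\alpha\E[s_0s_h(\omega)]=\alpha\E\Big[s_0\Big(\frac{C_h(\omega)}{G(\omega)}-\frac{C_h(0)}\chi\Big)\Big]\le b^2\Delta .
\]
Thus $\Delta\ge|\omega|/b$, which is Eq.~\eqref{cusp}.

\subsection{Depletion of weak contacts}

Let $\delta=p^{-1/10}$. We show that there is a $\theta>0$, independent of $p$ and $T$, such that at $q=q_M$
\begin{equation}
w(x)\lesssim(|x|+\delta)^\theta.\label{pseudo}
\end{equation}
The idea is to gain a fixed factor on each scale, as in the growth lemmas of parabolic regularity theory \cite{KS}. On a given scale either $\lambda$ is small, and marginality limits the number of weak contacts, or $\lambda$ varies, and the drift in Eq.~\eqref{fwd} dilutes them.

In this section $t=\int_q^{q_M}dq'/\lambda^2$ labels the levels of the hierarchy, so $t=0$ at $q_M$ and $\lambda$ increases with $t$. Since $\lambda\lesssim1$, marginality holds for $0\le t\le t_0$ with $t_0\asymp1$. Define
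\[
\tau=q_M-q,\qquad\ell=\sqrt\tau/\lambda,\qquad\eta=2h_*/(p\chi).
\]
From $\chi=b/\omega_*$ and Eq.~\eqref{brough} we get $\eta\lesssim p^{-1/6}L^2$, so $\eta L\ll\delta^{3/2}$. The total variation of $\ln\lambda$ is $O(L)$. As $y$ is nondecreasing, $y/\Lambda\le1/\tau$. Consequently $\lambda$ at most doubles when $\tau$ doubles, and
\begin{equation}
\ell^2\le t,\qquad\ell^2\,d\ln\lambda\le dt.\label{clock}
\end{equation}
For $0<\theta\le1/2$, let $A\ge1$ be the smallest number such that
\begin{equation}
w(t,x)\le A\,(x^2+t+\delta^2)^{\theta/2}\qquad\text{for all }x\text{ and all }0\le t\le t_0.\label{A}
\end{equation}
It is finite because $w\lesssim1$. We must show $A\lesssim1$. The constants below do not depend on $A$ or $\theta$.

\textit{(a) The drift.} The mean gap obeys $\partial_\tau m=\frac12m''+(y/\Lambda)(m-h)m'$, with $m\le h_++2h_*$ at $\tau=0$. The function $m_1=h+\tau\,\partial_h\ln\Phi(h/\sqrt\tau)$ solves the same equation with $y/\Lambda$ replaced by $1/\tau$, starting from $h_+$. It satisfies $0\le m_1'\le1$ and $0\le m_1-h_+\lesssim\tau/(|h|+\sqrt\tau)$. Hence $m_1+\eta\lambda$ is a supersolution, and comparison gives
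\begin{equation}
0\le v-x_+=F/p-x_-\le\eta+\frac{C\ell^2}{|x|+\ell}.\label{drift}
\end{equation}

\textit{(b) Backward representation.} Apply the Feynman--Kac formula to the Fokker--Planck equation of \eqref{fwd}. For $t>t_1$,
\begin{equation}
w(t_1,x_1)=\E\big[Z_t\,w(t,Y_t)\big],\qquad dY=-v\,d\ln\lambda+dB,\qquad Z_t=\exp\Big[-\int_{t_1}^t(1-s)\,d\ln\lambda\Big],\label{FK}
\end{equation}
with $Y_{t_1}=x_1$ and $v,s$ evaluated along $Y$. The density of $Y_t$ weighted by $Z_t$ is the transition density of \eqref{fwd}, so it obeys Eq.~\eqref{ultra}. Equations \eqref{clock} and \eqref{drift} give $d\,\E Y^2\le C\,dt+2\eta\,\E|Y|\,d\ln\lambda$. Together with $v\ge0$, this yields
\begin{equation}
Y_t\le x_1+B_t-B_{t_1},\qquad\E Y_t^2\lesssim x_1^2+t+\delta^2.\label{Y}
\end{equation}

\textit{(c) Upper bound on $\lambda$.} The first sum rule and marginality give $|\mu|\Lambda=\alpha\E[s(1-s)]$, that is, $\lambda\asymp\int w\,s(1-s)\,dx$. Since $1-s=\partial_xv$ and $s=-\partial_x(F/p)$, Eq.~\eqref{drift} gives
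\[
\int_{|x|>R}s(1-s)\,dx\lesssim\eta+t/R .
\]
Use Eq.~\eqref{A} on $|x|\le\sqrt t$ and on dyadic shells up to $|x|\asymp1$, and use $w\lesssim1$ beyond. This gives $\lambda\lesssim A\,(t^{(1+\theta)/2}+\eta L)$, hence
\begin{equation}
\lambda(t)\le C_1A\,t^{(1+\theta)/2}\qquad(\delta^2\le t\le t_0).\label{lam}
\end{equation}

\textit{(d) Number of weak contacts.} Fix $K>3$ and put $I_t=[-K\sqrt t,-3\sqrt t]$. We claim that
\begin{equation}
\int_{I_t}w(t,x)\,dx\le C_K\,[\lambda(t)+\eta]\qquad(\delta^2\le t\le t_0).\label{mass}
\end{equation}
Let $\iota$ be the indicator that the constraint ends as a contact, and condition on $x\in I_t$ at level $t$. Since $v\ge0$, the event $\iota=0$ has probability at least $\Phi(-K-1)$. On the other hand, the martingale $F/p$ starts above $3\sqrt t$ and has variance at most $t$, while $\iota=0$ requires it to end below $1/p\le\sqrt t$. So $\iota=0$ has probability at most $1/4$.

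The conditional variance of $\iota$ is thus bounded below on $I_t$. The integral in Eq.~\eqref{mass} is therefore at most $C_K\E(\iota-s_t)^2$, where $s_t$ is the stiffness at level $t$. By Eq.~\eqref{comp}, $\alpha\E(\iota-s_0)^2\le\mathcal C/\chi+C/p\lesssim\eta$. Marginality at both levels, the supermartingale property and the first sum rule give
\[
\alpha\E(s_t-s_0)^2=2\alpha\E[s_t(s_t-s_0)]\le2\alpha\E[s_t-s_0]=2|\mu|(\Lambda-\chi)\lesssim\lambda(t).
\]
This proves Eq.~\eqref{mass}.

\textit{(e) Stiffness of open gaps.} Run the diffusion \eqref{fwd} from $(\tau,x)$, with $x\ge\ell$, to level $\tau/2$. The elapsed clock lies in $[\ell^2/2,2\ell^2]$. Since $\lambda$ changes by at most a factor $2$, Eq.~\eqref{ito} shows that $s(t,x)$ is at most twice the mean of $s$ at the endpoint. The endpoint is below $x/2$ with probability $O(\ell^2/x^2)$. Its density is $O(1/\ell)$ by Eq.~\eqref{ultra}. The integral of $s$ above $x/2$ is $O(\eta+\ell^2/x)$ by Eq.~\eqref{drift}. Hence
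\begin{equation}
s(t,x)\lesssim\ell/x+\eta/\ell\qquad(x\ge\ell).\label{open}
\end{equation}

\textit{(f) Contraction.} Take any point $(t_1,x_1)$ with $t_1\le t_0$. Set $\rho^2=x_1^2+t_1+\delta^2$ and $S=A\rho^\theta$. Let $J\ge5$ be a constant to be fixed, and assume $J^2\rho^2\le t_0$. For $4\rho^2\le t\le J^2\rho^2$, Eqs.~\eqref{A} and \eqref{Y} give
\begin{equation}
w(t,Y_t)\le S\,\Xi_t,\qquad\Xi_t=\Big(\frac{Y_t^2+t+\delta^2}{\rho^2}\Big)^{\theta/2}\ge1,\qquad\E\,\Xi_t\le(CJ^2)^{\theta/2}.\label{Xi}
\end{equation}
We show that, for a constant $\gamma>0$,
\begin{equation}
w(t_1,x_1)\le S\big[(CJ^2)^{\theta/2}-\gamma\big].\label{gain}
\end{equation}

By Eq.~\eqref{Y}, $\Prob[Y_t\le-3\sqrt t]\ge\Phi(-5)\equiv2\gamma_1$. Fix $K$ so large that $\Prob[Y_t<-K\sqrt t]\le\gamma_1$. Then $\Prob[Y_t\in I_t]\ge\gamma_1$. In Eq.~\eqref{FK}, use Eqs.~\eqref{ultra} and \eqref{mass} on this event and Eq.~\eqref{Xi} on its complement:
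\[
w(t_1,x_1)\le S\big[(CJ^2)^{\theta/2}-\gamma_1\big]+C\,[\lambda(t)+\eta]/\sqrt t .
\]
Here $\eta/\sqrt t=o(S)$. So there is a $c_1>0$, independent of $J$, such that Eq.~\eqref{gain} holds if $\lambda(t)\le c_1S\sqrt t$ at $t=4\rho^2$ or at $t=J^2\rho^2$.

Suppose instead that both inequalities fail. With Eq.~\eqref{lam},
\[
2c_1S\rho<\lambda(4\rho^2)\le\lambda(16\rho^2)\le8C_1S\rho,\qquad c_1JS\rho<\lambda(J^2\rho^2)\le C_1J^{3/2}S\rho .
\]
Choose $J=\max(5,16C_1/c_1)$. Then $\lambda$ at least doubles on the window $\mathcal W=[16\rho^2,J^2\rho^2]$, and it changes by a bounded factor on $[4\rho^2,J^2\rho^2]$. Since $\tau=\int_0^t\lambda^2dt'$, we have $\ell\asymp\rho$ on $\mathcal W$. By Eq.~\eqref{open}, $s\le1/2$ on $\mathcal W$ for $x\ge C_2\rho$.

Let $k(t)$ rise linearly from $0$ to $R\rho$ on $[4\rho^2,16\rho^2]$ and stay constant on $\mathcal W$. Consider the event that $|Y_{4\rho^2}|\le C\rho$ and that $B_t-B_{4\rho^2}$ stays within $\rho$ of $k(t)$. By Eq.~\eqref{Y} and Brownian scaling, its probability is at least some $\gamma_2(R)>0$. On this event $\tilde Y=Y-(B-B_{4\rho^2}-k)$ satisfies, by Eq.~\eqref{drift},
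\[
d\tilde Y\ge dk-(\tilde Y_++C\rho)\,d\ln\lambda .
\]
The variation of $\ln\lambda$ is bounded, so integration gives $Y\ge(cR-C)\rho$ on $\mathcal W$. For a large constant $R$ this exceeds $C_2\rho$, and then $Z_{J^2\rho^2}\le2^{-1/2}$. Since $\E[Z\,\Xi]\le\E\,\Xi-\E[1-Z]$, Eq.~\eqref{gain} follows again.

Now fix $\theta$ so small that $(CJ^2)^{\theta/2}\le1+\gamma/2$. Then $w/\rho^\theta\le(1-\gamma/2)A$ at all points with $J^2\rho^2\le t_0$. At all other points $\rho\gtrsim1$, so $w/\rho^\theta\le C$. Thus $A\le\max[1,C,(1-\gamma/2)A]$. This gives $A\lesssim1$ and proves Eq.~\eqref{pseudo}.

\subsection{Propagator and cage size}

Work again at $q_M$, and take $x=-2^{-k}$ with $k\ge0$. The mode $a_*$ of the weight \eqref{weight} satisfies
\[
g'(a_*)=(a_*-h)/\chi\ge2^{-k}p\gtrsim2^{-k}b^{-3/2}.
\]
Equation \eqref{ball} then gives $a_*\lesssim\sqrt b\,(k+1)^{3/2}$. Integration by parts and the concavity of $g$ give $\langle(a-a_*)^2\rangle\le T\chi\lesssim b$. Hence $m\lesssim\sqrt b\,(k+1)^{3/2}$.

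Split the integral defining $\mathcal C$ in Eq.~\eqref{comp} at the points $x=-2^{-k}$, down to $|x|\asymp\delta$. By Eq.~\eqref{pseudo},
\[
p\,\mathcal C\lesssim\sqrt b\sum_{k\ge0}2^{-k\theta}(k+1)^{3/2}+\delta^\theta h_*\lesssim\sqrt b .
\]
So $b^2\lesssim\sqrt b/p$, which removes the logarithm from Eq.~\eqref{brough}:
\begin{equation}
b\asymp p^{-2/3},\qquad\chi\asymp p^{-7/6},\qquad\mathcal C\lesssim p^{-4/3}.\label{sharp}
\end{equation}
With Eq.~\eqref{cusp} and $G\le\omega^{-2}$, this proves the upper bound on $G$ in Eq.~\eqref{R2}.

For the lower bound, note that $\alpha\Prob[h<h_*]=\alpha\E[s_0;h<h_*]+\mathcal C/\chi$. Equations \eqref{rules}, \eqref{comp} and \eqref{sharp} show that the contacts are nearly isostatic:
\[
1-C/p\le\alpha\Prob[h<h_*]\le1+Cp^{-1/6}.
\]
Let $2\pi p^{1/2}\le\omega\le\Omega/2$. Non-contacts have $F\le1$. By Eq.~\eqref{virial}, some Matsubara frequency $\omega'\in[\omega,2\omega]$ therefore has $\E[s_h(\omega');h>h_*]\lesssim1/\omega\le p^{-1/2}$. Equations \eqref{dyson} and \eqref{Clow} give
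\[
\omega'^2G(\omega')\ge1-\alpha\E s_h(\omega')\ge\frac{\alpha\E[C_h(\omega');h<h_*]}{G(\omega')}-Cp^{-1/6}\ge\frac{c\,p^{-4/3}}{G(\omega')}-Cp^{-1/6}.
\]
Hence $G(\omega)\ge G(\omega')\gtrsim\min(p^{-2/3}/\omega,\,p^{-7/6})$. Monotonicity covers lower frequencies, and Eq.~\eqref{Clow} covers higher ones. This proves Eq.~\eqref{R2}. Summing it in Eq.~\eqref{sph}, with $T\le p^{1/2}$, gives
\[
1-q_M\asymp p^{-2/3}\ln\big(p^{2/3}/p^{1/2}\big)\asymp p^{-2/3}\ln p .
\]

\subsection{Internal energy and distance from jamming}

The regularized energy of Refs.~\cite{FMPS,ABPS}, combined with Eqs.~\eqref{dyson} and \eqref{virial}, is
\begin{equation}
2u=T\sum_n\big[1-\omega_n^2G(\omega_n)\big]=\mu(1-q_M)+\alpha\E[mF].\label{u}
\end{equation}
The last expression is $\lesssim p^{2/3}$. Every term of the sum is nonnegative, and is at least $1/2$ when $|\omega_n|\le1/2b$. Thus $1/b\lesssim u\lesssim p^{2/3}$. This gives $u\asymp p^{2/3}$ for fullRSB solutions, and $u=p^{2/3+o(1)}$ for all stable ones.

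The ground-state energy diverges exactly at the classical threshold $\sigma_c$. It diverges there because it exceeds the classical free energy at any fixed temperature, and the classical entropy tends to $-\infty$.

To see that it is finite for small $\epsilon>0$, take a point $\boldsymbol X_*$ that satisfies the constraints with margin $\sigma+\epsilon/2<0$. For $\boldsymbol V\perp\boldsymbol X_*$, the point $\boldsymbol X_*\sqrt{1-\boldsymbol V^2/N}+\boldsymbol V$ is allowed whenever $\boldsymbol V^2<N/2$ and $|\boldsymbol\xi^j\cdot\boldsymbol V|<\epsilon\sqrt N/2$ for all $j$. This chart distorts lengths and volumes by bounded factors. Symmetric convex events are positively correlated under a centered Gaussian measure \cite{Royen}. Applied to Brownian paths, this bounds the Dirichlet energy of the region by the sum of those of the ball and of the slabs, which is $O(N/\epsilon^2)$.

At $T=0$ we have $du/d\sigma=p\asymp u^{3/2}$, that is, $-du^{-1/2}/d\sigma\asymp1$. Integrating up to $\sigma_c$ gives $u\asymp\epsilon^{-2}$ and $p\asymp\epsilon^{-3}$. For a general stable solution the same step gives $p=\epsilon^{-3+o(1)}$.

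At fixed $T>0$, concavity of $\beta f$ in $\beta$ gives
\[
u(0)\le u(T)\le2f(T)-f(2T)\le2u(0)+O(1).
\]
We used $f(T)\le u(0)$ and the fact that removing the walls lowers $f$. So $u(T)\asymp u(0)$.

The pressure at temperature $T$ also diverges, because Eq.~\eqref{u} bounds $u$ at bounded $p$. Indeed, $\mu$ is bounded above by the second sum rule if $q_M\ge1/2$, and by Eqs.~\eqref{dyson} and \eqref{sph} otherwise. The relation between $u$ and $p$ therefore applies at temperature $T$, and it gives the same dependence of $p$ on $\epsilon$. This completes the derivation of Eq.~\eqref{R3}.

\end{document}
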